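# Ranks of joins and intersections in free groups: a proof of Soroko's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all possible values of $(\operatorname{rk}H,\operatorname{rk}K,\operatorname{rk}(H\vee K),\operatorname{rk}(H\cap K))$ for finitely generated noncyclic subgroups $H,K$ of a free group. This proves a conjecture of Soroko and answers a question of Ivanov on equality in the Hanna Neumann inequality. We deduce the result from a sharp inequality that allows any number of subgroups, includes a sum over double cosets, and holds in all limit groups.

## 1. Introduction

Write $\bar r(H)=\max(0,\operatorname{rk}H-1)$ and $H\vee K=\langle H,K\rangle$. Let $H,K$ be finitely generated subgroups of a free group, and put
$$h=\operatorname{rk}H,\quad k=\operatorname{rk}K,\quad v=\operatorname{rk}(H\vee K),\quad c=\operatorname{rk}(H\cap K),\quad i=h+k-v .$$

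### Previous results

Assume $2\le h\le k$. Friedman [Fr] and Mineyev [Mi] proved the strengthened Hanna Neumann inequality
$$\sum_{HgK}\bar r(H\cap gKg^{-1})\le \bar r(H)\,\bar r(K).\tag{1}$$
For $c\ge1$, the best general bounds in terms of $h,k,v$ that I know of are the following.

- Kent [Ke09] proved $c-1\le (h-1)(2k-v-1)$.
- Ivanov and Dicks (see [Iv18]) proved $c-1\le i(i-1)/2$, and a version with a sum over double cosets.
- Soroko [So] proved $c-1<i(i-1)/2$ for $i\ge3$, and $c\le i$ for $h=2$. The case $h=k=2$ is due to Kent [Ke09] and Louder–McReynolds [LM].

Building on Kent's examples [Ke05], Soroko [So, Theorem 1.1] showed that for $2\le v\le h+k$ every value $0\le c\le a_i$ occurs, where $a_0=0$ and
$$a_i=\begin{cases}\lfloor i^2/4\rfloor+1,&1\le i\le 2(h-1),\\ (h-1)(i-h+1)+1,&2(h-1)\le i\le h+k-2.\end{cases}$$
He conjectured that no other values occur.

In related later work, Jaikin-Zapirain [JZ24] proved that compressed subgroups are inert. Shomroni [Sh] records a variant of the inequality $\bar r(H\cap K)\bar r(H\vee K)\le\bar r(H)\bar r(K)$, which is false in general. Inequality (1) has been extended to surface groups [AJ] and limit groups [BK, FM].

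### New results

**Theorem A (Soroko's conjecture).** *Let $F$ be a nonabelian free group, and let $2\le h\le k$, $2\le v\le h+k$ and $c\ge 0$. There are subgroups $H,K\le F$ of ranks $h,k$, with join of rank $v$ and intersection of rank $c$, if and only if $c\le a_{h+k-v}$.*

The new part is "only if". It is a special case of the next theorem. For nonnegative integers $n_1,\dots,n_m,N$, put
$$\Phi(n_1,\dots,n_m;N)=\max\Big\{x_1\cdots x_m:\ x_j\in\mathbb Z,\ 0\le x_j\le n_j,\ \sum_j x_j\le N\Big\}.$$

**Theorem B.** *Let $H_1,\dots,H_m$, $m\ge2$, be finitely generated subgroups of a free group $F$. Let $S$ be a finite set of tuples $s=(s_1,\dots,s_m)\in F^m$ with $s_1=1$, such that:*

- *$(1,\dots,1)\in S$;*
- *the points $(s_1H_1,\dots,s_mH_m)$, $s\in S$, lie in distinct $F$-orbits of $\prod_jF/H_j$;*
- *each group $L_s=\bigcap_j s_jH_js_j^{-1}$ is nontrivial.*

*Let $J$ be generated by all the $H_j$ and all entries of the tuples in $S$. Put $n_j=\bar r(H_j)$ and $r=\bar r(J)$. Then $r\le\sum_j n_j$ and*
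$$\sum_{s\in S}\bar r(L_s)\ \le\ \Phi\Big(n_1,\dots,n_m;\ \sum_j n_j-r+1\Big).\tag{2}$$
*If $F$ is nonabelian, then for all $n_j\ge1$ and $1\le r\le 1+\sum_j(n_j-1)$, equality is attained with $|S|=1$.*

For larger $r$, the right side of (2) is zero. For $m=2$, the set $S$ amounts to a set of representatives of distinct double cosets, so (2) refines (1).

**Corollary 1.** *Suppose that $H\cap K\neq1$ and that the two sides of (1) are equal and positive. Then $H$, $K$ and all $g$ with $H\cap gKg^{-1}\ne1$ together generate a group of rank $2$. Likewise, if $\bar r(H\cap K)=\bar r(H)\bar r(K)>0$, then $\operatorname{rk}(H\vee K)=2$.*

The last assertion answers a question of Ivanov [Iv17]. The next corollary is the sharp replacement for Guzman's conjectured bound $v\le h$, which holds exactly when $h\le4$ (see [So]).

**Corollary 2.** *If $h=k\ge2$ and $c\ge h$, then $v\le 2h-\lceil2\sqrt{h-1}\,\rceil$. This is sharp for every $h$.*

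We can also prescribe a fifth invariant. Let $\rho$ be the least rank of a subgroup lying between $H\cap K$ and $H\vee K$. If $c\ge2$, then $2\le\rho\le\min(h,k,v,c)$.

**Theorem C.** *Integers $h,k,v,c\ge\rho\ge2$ are realized by a pair of subgroups of a nonabelian free group if and only if $i\ge\rho$ and*
$$c-\rho+1\le\Phi(h-\rho+1,\ k-\rho+1;\ i-\rho+2).$$
*In particular, $c-\rho+1\le(h-\rho+1)(k-\rho+1)$ whenever $H\cap K$ is noncyclic.*

**Theorem D.** *Theorem B holds for every limit group $F$, with $\bar r$ replaced by the first $L^2$-Betti number.*

Limit groups include the fundamental groups of closed orientable surfaces.

### Method

Reduced ranks are dimensions of homology groups over a division ring, as in [JZ17]. We bound these dimensions by a linear version of the ordering argument of Mineyev [Mi] and Dicks [Di]. The linear version applies to suitable subspaces of homology, and this lets us take the join into account. The idea of passing to the kernel of the augmentation comes from [AJ].

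The upper bounds in Theorems A and B use only Malcev–Neumann series and basic group homology.

## 2. Series and a tensor lemma

Let $G$ be a group with a total order invariant under left and right multiplication. Free groups have such orders. Let $D=\mathbb Q((G))$ be the ring of formal sums $\sum_g d_g\,g$ with $d_g\in\mathbb Q$ and well-ordered support. By the Malcev–Neumann theorem [Ne], $D$ is a division ring containing $\mathbb QG$.

For a left $\mathbb QG$-module $M$, let $M((G))$ be the set of formal sums $u=\sum_g u_g\,g$ with $u_g\in M$ and well-ordered support. It is a $D$-bimodule under
$$d\,u=\sum_{x,g}d_x\,(xu_g)\;xg,\qquad u\,d=\sum_{g,x}d_x\,u_g\;gx .$$
These sums make sense because the product of two well-ordered subsets of $G$ is well ordered, and each of its elements has only finitely many factorizations.

A $\mathbb Q$-linear map $f:M\to N$ acts on series coefficientwise, and we denote the resulting map by $f$ too. It is right $D$-linear and does not enlarge supports. If $f$ is $G$-equivariant, it is also left $D$-linear. Unless indicated otherwise, $\dim$ means left dimension over $D$.

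For a left $D$-subspace $U\le M((G))$, define the $\mathbb Q$-subspace
$$\operatorname{lc}(U)=\{u_1:\ u\in U,\ u_g=0\text{ for all }g<1\}\le M .$$

**Lemma 3.** *We have $\dim U=\dim_{\mathbb Q}\operatorname{lc}(U)$ in $\mathbb N\cup\{\infty\}$.*

*Proof.* Suppose $u^{(1)},\dots,u^{(q)}\in U$ are supported on $\{g\ge1\}$ and have linearly independent coefficients at $1$. Let $d^{(1)},\dots,d^{(q)}\in D$ be not all zero, and let $g$ be the least element in the union of their supports. The coefficient of $g$ in $\sum_l d^{(l)}u^{(l)}$ is $g\sum_l d^{(l)}_gu^{(l)}_1\ne0$. Thus $\dim U\ge\dim_{\mathbb Q}\operatorname{lc}(U)$.

Conversely, suppose $\dim_{\mathbb Q}\operatorname{lc}(U)=q<\infty$. Choose a linear map $f:M\to\mathbb Q^q$ that is injective on $\operatorname{lc}(U)$. The map
$$U\to D^q,\qquad u\mapsto\sum_g f(g^{-1}u_g)\,g$$
is left $D$-linear. If $u\neq0$ and $g$ is the least element of its support, then the series $g^{-1}u\in U$ shows that $0\ne g^{-1}u_g\in\operatorname{lc}(U)$. So the map is injective. ∎

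Tensor products of modules are taken over $\mathbb Q$, with the diagonal action. A *contraction onto $M_j$* is a map
$$\mathrm{id}\otimes\varphi:M_1\otimes\dots\otimes M_q\to M_j,$$
where $\varphi$ is an arbitrary linear functional on $\bigotimes_{l\ne j}M_l$. The empty tensor product is $\mathbb Q$.

**Lemma 4 (tensor lemma).** *Let $q\geq1$, and let $U_j\le M_j((G))^n$, $1\le j\le q$, be finite-dimensional left subspaces. Let $W\le (M_1\otimes\dots\otimes M_q)((G))^n$ be a left subspace. Suppose that, for each $j$, every contraction onto $M_j$ maps $W$ into $U_j$. Then $\dim W\le\prod_j\dim U_j$.*

*Proof.* For a left subspace $U\le M((G))^n$ and $1\le t\le n$, let $U[t]\le M((G))$ consist of the $t$-th coordinates of those elements of $U$ whose first $t-1$ coordinates vanish. Then $\dim U=\sum_t\dim U[t]$.

Every contraction onto $M_j$ maps $W[t]$ into $U_j[t]$. It acts coefficientwise, so it maps $\operatorname{lc}(W[t])$ into $B_j:=\operatorname{lc}(U_j[t])$.

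A tensor all of whose contractions onto $M_j$ lie in $B_j$ belongs to $M_1\otimes\dots\otimes B_j\otimes\dots\otimes M_q$. The intersection of these spaces over $j$ is $B_1\otimes\dots\otimes B_q$. By Lemma 3, $\dim W[t]\le\prod_j\dim U_j[t]$. Therefore
$$\dim W\le\sum_t\prod_j\dim U_j[t]\le\prod_j\sum_t\dim U_j[t]=\prod_j\dim U_j .\qquad∎$$

## 3. Cycle spaces

In Sections 3–6, $G$ is free with basis $\gamma_1,\dots,\gamma_n$.

Regard $M$ as the set of series supported at $1$, and let $DM\le M((G))$ be its left $D$-span. Since $d\,e=\sum_g d_g(ge)\,g$ for $e\in M$, expansion in a basis of $M$ shows two things:

- the map $D\otimes M\to DM$ is an isomorphism;
- a series $u$ lies in $DM$ if and only if there is a finite-dimensional $\mathbb Q$-subspace $M_0\le M$ with $u_g\in gM_0$ for all $g$.

For $x\in G$ we have $(de)x=(dx)(x^{-1}e)$. So $DM$ is the right $G$-module $D\otimes M$ with its diagonal action. Define the left $D$-space
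$$Z(M)=\Big\{z\in(DM)^n:\ \sum_t z_t(\gamma_t-1)=0\Big\}.$$
The free resolution $0\to(\mathbb QG)^n\to\mathbb QG\to\mathbb Q\to0$ gives natural identifications
$$Z(M)=H_1(G;D\otimes M)=\operatorname{Tor}_1^{\mathbb QG}(D,M).$$

For a $G$-set $X$, write $Z(X)=Z(\mathbb QX)$. Let $*$ be the one-point $G$-set, and let $\varepsilon:\mathbb QX\to\mathbb Q$ be the augmentation. By Shapiro's lemma,
$$Z(G/L)=H_1(L;D),\tag{3}$$
and $\varepsilon:Z(G/L)\to Z(*)$ is the map $H_1(L;D)\to H_1(G;D)$ induced by inclusion.

If $L$ has rank $q\ge1$, then $H_1(L;D)$ is the kernel of a nonzero linear map $D^q\to D$. Since Tor commutes with direct sums,
$$\dim Z\Big(\bigsqcup_s G/L_s\Big)=\sum_s\bar r(L_s).\tag{4}$$

The essential point is that certain non-equivariant maps also preserve cycles.

**Lemma 5.** *Each of the following linear maps $f:M\to N$ sends $Z(M)$ into $Z(N)$:*

1. *a $G$-equivariant map;*
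2. *a contraction;*
3. *a diagonal map $\mathbb QX\to\mathbb QX$, $x\mapsto\psi(x)x$, where $X$ is a $G$-set and $\psi:X\to\mathbb Q$ is any function.*

*Proof.* Since $f$ is right $D$-linear on series, it suffices to show $f(DM)\subseteq DN$. Given a finite-dimensional $M_0\le M$, we need a finite-dimensional $N_0\le N$ with $f(gM_0)\subseteq gN_0$ for all $g$.

In case 1, take $N_0=f(M_0)$. In case 2, write $M=N\otimes N'$ and take any finite-dimensional $N_0$ with $M_0\subseteq N_0\otimes N'$. In case 3, take $N_0=\mathbb QY$, where $Y\subseteq X$ is finite and $M_0\subseteq\mathbb QY$. ∎

**Lemma 6.** *If $P$ is a $G$-set with $Z(P)\ne0$, then $\varepsilon Z(P)\ne0$.*

*Proof.* Take $0\ne z\in Z(P)$ and a point $x\in P$ that occurs in some coefficient of $z$. Let $\mu$ be the diagonal map given by the indicator function of $x$. Then $\mu z\in Z(P)$ by Lemma 5, and $\varepsilon\mu z\ne0$. ∎

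## 4. The main inequality

**Proposition 7.** *Let $X_1,\dots,X_m$ be $G$-sets with $\dim Z(X_j)<\infty$, and let $P\subseteq\prod_jX_j$ be $G$-invariant. Let $U_j\le Z(X_j)$ and $E\le Z(*)$ be the images of $Z(P)$ under the projections. Put $p=\dim E$ and $b_j=\dim U_j-p$. Then $b_j\ge0$ and*
$$\dim Z(P)\le p-1+\prod_{j=1}^m(b_j+1).\tag{5}$$

*Proof.* The map $\varepsilon:U_j\to E$ is onto, so its kernel $U_j^0$ has dimension $b_j$.

For $T\subseteq\{1,\dots,m\}$, put $X_T=\prod_{j\in T}X_j$, with $X_\emptyset=*$. Let $\pi_T:\mathbb QP\to\mathbb QX_T$ be induced by the projection. It is equivariant, so
$$W_T=\{\pi_Tz:\ z\in Z(P),\ \pi_{T'}z=0\text{ for all }T'\subsetneq T\}$$
is a left $D$-subspace of $Z(X_T)$.

List the subsets as $T_1,\dots,T_{2^m}$ in order of nondecreasing size. Let $Z_l\le Z(P)$ be the common kernel of $\pi_{T_1},\dots,\pi_{T_l}$. Then $Z_0=Z(P)$, and $Z_{2^m}=0$ because the last projection is an inclusion. The map $\pi_{T_l}$ embeds $Z_{l-1}/Z_l$ in $W_{T_l}$. Hence
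$$\dim Z(P)\le\sum_T\dim W_T.\tag{6}$$

We have $W_\emptyset=E$. Now let $T\ne\emptyset$, and identify $\mathbb QX_T$ with $\bigotimes_{j\in T}\mathbb QX_j$. Fix $j\in T$ and a functional $\varphi$ on $\mathbb QX_{T\setminus\{j\}}$. Let $\mu$ be the diagonal map of $\mathbb QP$ given by $\mu(x)=\varphi(\pi_{T\setminus\{j\}}x)\,x$. Evaluating on points of $P$ gives
$$(\mathrm{id}\otimes\varphi)\,\pi_T=\pi_{\{j\}}\,\mu,\qquad \varepsilon\,(\mathrm{id}\otimes\varphi)\,\pi_T=\varphi\,\pi_{T\setminus\{j\}} .$$

Let $w=\pi_Tz\in W_T$, with $z$ as in the definition of $W_T$. By Lemma 5, $\mu z\in Z(P)$, so the first identity gives $(\mathrm{id}\otimes\varphi)w\in U_j$. Since $\pi_{T\setminus\{j\}}z=0$, the second identity then gives $(\mathrm{id}\otimes\varphi)w\in U_j^0$.

Lemma 4 now yields $\dim W_T\le\prod_{j\in T}b_j$. Substituting in (6) proves (5). ∎

## 5. The join, and proofs of Theorems A and B

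Let $I_G$ be the augmentation ideal of $\mathbb QG$. Put $\Omega=D\otimes_{\mathbb QG}I_G$ and $\delta(g)=1\otimes(g-1)$, so that
$$\delta(xy)=\delta(x)+x\,\delta(y).$$
Let $\partial:\Omega\to D$ be the linear map with $\partial\delta(g)=g-1$. Then $H_1(G;D)=\ker\partial$.

For $L\le G$, let $\Omega_L$ be the left span of $\delta(L)$. It is spanned by the images under $\delta$ of any generating set of $L$. Since $H_1(L;D)=\ker(D\otimes_{\mathbb QL}I_L\to D)$, the image of $H_1(L;D)$ in $H_1(G;D)$ is $\Omega_L\cap\ker\partial$.

**Lemma 8.** *In the setting of Theorem B, take $G=J$. Then $\bigoplus_jH_1(H_j;D)\to H_1(G;D)$ is onto.*

*Proof.* Let $V\le\ker\partial$ be the image. Since $(1,\dots,1)\in S$, there is $1\ne w\in\bigcap_jH_j$. Put $\Omega'=V+D\delta(w)$. As $\partial\delta(w)\ne0$, for every $j$ we have
$$\Omega_{H_j}=(\Omega_{H_j}\cap\ker\partial)+D\delta(w)\subseteq\Omega'.$$

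Let $s\in S$ and choose $1\ne x\in L_s$. Then $x\in H_1$ and $y=s_j^{-1}xs_j\in H_j$. Applying $\delta$ to $xs_j=s_jy$ gives
$$(x-1)\,\delta(s_j)=s_j\,\delta(y)-\delta(x)\in\Omega'.$$
Since $x-1$ is invertible in $D$, we get $\delta(s_j)\in\Omega'$.

Thus $\Omega'$ contains the image under $\delta$ of a generating set of $G$, and $\Omega'=\Omega$. Intersecting with $\ker\partial$ gives $V=\ker\partial$. ∎

### Proof of Theorem B

Take $G=J$ and $X_j=G/H_j$. Let $P\cong\bigsqcup_{s\in S}G/L_s$ be the union of the orbits of the points $(s_jH_j)_j$. By (4),
$$\dim Z(X_j)=n_j,\qquad \dim Z(*)=r,\qquad\dim Z(P)=\ell:=\sum_{s\in S}\bar r(L_s).$$
Lemma 8 gives $r\le\sum_j n_j$. If $\ell=0$, then (2) is clear, so assume $\ell>0$. Use the notation of Proposition 7. Lemma 6 gives $p\ge1$.

By Lemma 8, the map $\bigoplus_jZ(X_j)/U_j\to Z(*)/E$ is onto. Hence
$$b_j+p\le n_j,\qquad r-p\le\sum_j(n_j-b_j-p).\tag{7}$$
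Put $x_1=b_1+p$, and $x_j=b_j+1$ for $j\ge2$. By (7), $1\le x_j\le n_j$ and
$$\sum_jx_j\le\sum_jn_j-r+1-(m-2)(p-1)\le\sum_jn_j-r+1 .$$
By (5),
$$\prod_jx_j=\prod_j(b_j+1)+(p-1)\prod_{j\ge2}(b_j+1)\ \ge\ \prod_j(b_j+1)+p-1\ \ge\ \ell .$$
This proves (2).

For sharpness, put $N=\sum_j n_j-r+1$. The hypotheses give $m\le N\le\sum_j n_j$. So the maximum defining $\Phi$ is attained at positive integers $x_j$ with $\sum_j x_j=N$. Choose distinct primes $q_j\ge x_j$, and in the free group on $\alpha,\beta$ put
$$H_j^0=\langle \alpha^{q_j},\ \alpha^t\beta\alpha^{-t}\ (0\le t<x_j)\rangle .$$
These subgroups generate $\langle\alpha,\beta\rangle$. The Stallings graph of $H_j^0$ is an $\alpha$-cycle of length $q_j$ with $\beta$-loops at $x_j$ of its vertices, so $\bar r(H_j^0)=x_j$. By the Chinese remainder theorem, the pullback of these graphs is a single $\alpha$-cycle carrying $\prod_j x_j$ loops. So the intersection has reduced rank $\prod_j x_j$.

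Obtain $H_j$ from $H_j^0$ by adjoining $n_j-x_j$ new free generators, using different generators for different $j$. The intersection is unchanged, $\bar r(H_j)=n_j$, and the join has reduced rank $1+\sum_j(n_j-x_j)=r$. The example embeds in every nonabelian free group. ∎

### Proof of Theorem A

Existence is [So, Theorem 1.1]. For necessity we may assume $c\ge1$. Theorem B, with $m=2$ and $|S|=1$, gives $i\ge1$ and
$$c-1\le\Phi(h-1,k-1;i).$$
If $x,y\ge0$ are integers with $x+y\le i$, then $xy\le\lfloor i^2/4\rfloor$. If in addition $x\le h-1\le i/2$, then $xy\le x(i-x)\le(h-1)(i-h+1)$. Hence $c\le a_i$. ∎

### Proof of Corollary 1

Only finitely many double cosets $HgK$ satisfy $H\cap gKg^{-1}\ne1$, since they correspond to distinct components of a finite pullback graph. Apply Theorem B to all of them for the first assertion, and to $HK$ alone for the second. In each case
$$\Phi(n_1,n_2;n_1+n_2-r+1)\ge n_1n_2>0,$$
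which forces $r\le1$. Since $J$ is noncyclic, it has rank $2$. ∎

*Remark.* A sentence after Theorem 4.1 in the arXiv version of [Iv18] cites [Iv17] for pairs with positive equality in (1) and $\bar r(J)$ arbitrarily large. Corollary 1 shows that this cannot hold with exact equality. The ratio of the two sides of (1) can, however, tend to $1$ while the rank of the join tends to infinity: take $h=k=v^2$ and $c=a_i$ in Theorem A.

### Proof of Corollary 2

When $h=k$ and $i\ge1$, we have $a_i=\lfloor i^2/4\rfloor+1$. This is at least $h$ exactly when $i\ge\lceil2\sqrt{h-1}\,\rceil$. That integer lies in the permitted range $1\le i\le2h-2$, so Theorem A gives both claims. ∎

## 6. Proof of Theorem C

We use the following theorem of Jaikin-Zapirain. For a finitely generated subgroup $L$ of the free group $G$,
$$\dim\Omega_L=\min\{\operatorname{rk}L':\ L\le L'\le G\}.\tag{8}$$

In the language of [JZ24], the $L^2$-closure $\widetilde L$ of $L$ exists (Theorem 1.1), and its definition gives $\Omega_{\widetilde L}=\Omega_L$. It has the least rank among overgroups of $L$ (Corollary 1.5 and the comment following it). It is therefore compressed, so $\dim\Omega_{\widetilde L}=\operatorname{rk}\widetilde L$ (Corollary 1.2). These results are stated over Linnell's division ring $\mathcal D(G)$. By Hughes's uniqueness theorem [Hu], $\mathcal D(G)$ embeds in $D$ over $\mathbb QG$, so the dimensions are the same.

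**Necessity.** Follow the proof of Theorem B with $m=2$, $G=H\vee K$ and $P=G/L$, where $L=H\cap K$. Then $E=\Omega_L\cap\ker\partial$, so (8) gives $p=\rho-1$. Put $x=b_1+1$ and $y=b_2+1$. By (7),
$$1\le x\le h-\rho+1,\qquad 1\le y\le k-\rho+1,\qquad x+y\le i-\rho+2 .$$
In particular $i\ge\rho$. By (5), $c-\rho+1\le xy$.

**Sufficiency.** Choose $x,y$ attaining the maximum $\Phi$. They are positive because $c\ge\rho$. Since $v\ge\rho$, we may take $x+y=i-\rho+2$.

By the existence part of Theorem A, there are $H_0,K_0$ of ranks $x+1,y+1$ whose join $J_0$ has rank $2$ and whose intersection $L_0$ has rank $c-\rho+2\ge2$. Let $A,B,C$ be free of ranks $\rho-2$, $h-\rho+1-x$ and $k-\rho+1-y$. Put
$$G=J_0*A*B*C,\qquad H=H_0*A*B,\qquad K=K_0*A*C .$$
Then $H\vee K=G$, and normal forms give $H\cap K=L_0*A$. The four ranks are $h,k,v,c$.

Lemma 6, applied to $G/L_0$, gives $\Omega_{L_0}\cap\ker\partial\ne0$. So $\dim\Omega_{L_0}\ge2$, and $\Omega_{L_0}=\Omega_{J_0}$. Thus $\Omega_{H\cap K}=\Omega_{J_0*A}$. This space has dimension $\rho$, because $J_0*A$ is a free factor of rank $\rho$. By (8), the fifth invariant equals $\rho$. ∎

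## 7. Proof of Theorem D

A limit group is a finitely generated fully residually free group. Thus $G=J$ is again a limit group. It embeds in a product of free groups, so it has a bi-invariant order and Section 2 applies. We use three known facts.

**(a)** Intersections of two finitely generated subgroups of $G$ are finitely generated [Da].

**(b)** The Linnell ring $\mathcal D(G)$ is a Hughes-free division ring [JL], so it embeds in $D$ over $\mathbb QG$ [Hu]. Consequently $\dim H_1(L;D)=b_1^{(2)}(L)$ for all $L\le G$.

**(c)** Every finitely generated $L\le G$ lies in a finite-index subgroup $G_1$ such that $H_1(L;D)\to H_1(G_1;D)$ is injective. This is the $L^2$-Hall property ([BK, Corollary 28], [FM, Theorem B]), with scalars extended using (b).

Let $\gamma_1,\dots,\gamma_n$ generate $G$, and define $Z(M)$ by the formula of Section 3. Lemma 5 holds with the same proof. Put
$$R=\Big\{\lambda\in(\mathbb QG)^n:\ \sum_t\lambda_t(\gamma_t-1)=0\Big\}.$$
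Now $H_1(G;D\otimes M)=Z(M)/B(M)$, where $B(M)$ consists of the finite sums of vectors $(u\lambda_1,\dots,u\lambda_n)$ with $u\in DM$ and $\lambda\in R$.

The space $B(\mathbb Q)$ is a left subspace of $D^n$. Choose an $n\times n$ matrix $Q$ over $D$ with $\{z\in D^n:zQ=0\}=B(\mathbb Q)$, and set
$$\widehat Z(M)=Z(M)\,Q\ \le\ M((G))^n .$$
Coefficientwise maps commute with right multiplication by $Q$, so Lemma 5 holds for $\widehat Z$. The proofs of Lemma 6 and Proposition 7 use only Lemmas 4 and 5, so they also hold for $\widehat Z$.

Since $RQ=0$, right multiplication by $Q$ induces a left-linear surjection, natural in $M$,
$$\theta_M:H_1(G;D\otimes M)\to\widehat Z(M).$$
We claim that $\theta_M$ is injective when $M$ is a finite direct sum of modules $\mathbb Q[G/L]$ with $L$ finitely generated.

First let $M$ be any module with $\dim_{\mathbb Q}M=q<\infty$. Then $DM=M((G))$, and a basis of $M$ identifies it with $D^q$ as a right $D$-module. The spaces $Z(M)$ and $B(M)$, and multiplication by $Q$, all split into $q$ copies of the corresponding objects for $\mathbb Q$. So $\theta_M$ is injective by the choice of $Q$.

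Next let $M=\mathbb Q[G/L]$, and take $G_1$ as in (c). The map $M\to M'=\mathbb Q[G/G_1]$ is injective on $H_1(G;D\otimes-)$, and $\theta_{M'}$ is injective by the previous paragraph. By naturality, $\theta_M$ is injective. Finite direct sums follow, which proves the claim.

By (a), the claim applies to the $G$-sets $P$, $X_j$ and $*$ in the proof of Theorem B. For these sets, (3) and (4) therefore hold with $\widehat Z$ in place of $Z$ and $b_1^{(2)}$ in place of $\bar r$. Lemma 8 did not use freeness. So the proofs of $r\le\sum_j n_j$ and of (2) apply unchanged. The sharpness statement follows because a nonabelian limit group contains a nonabelian free group. ∎
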